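\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}
\usepackage{geometry}
\def\Rel{\mathcal P}
\def\charr{\operatorname{char}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\sloppy
\hfill{16N20, 16N40, 68R15 (MSC2020)}

\begin{center}
{\Large
Short proofs of Gubarev's theorems on nil rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V.~Gubarev showed that over any field there is a nil algebra which is
not nilpotent and has ten generators as a Lie algebra, and that
over~$\mathbb Z_p$ its adjoint group may have ten generators as well.
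We give a short self-contained proof.
A computer-assisted theorem on infinite words is replaced by the fact
that no Lucas number is divisible by~5, and the estimates of factor
complexity are removed by counting dimensions in a module.
We also shorten Gubarev's proof that the Jacobson radical of a finitely
presented algebra need not be nil.

{\it Keywords}:
nil ring, adjoint group, Lucas numbers, Jacobson radical.
\end{abstract}

\section{Introduction}

This note concerns three questions on nil rings and radicals which were
recently answered by V.~Gubarev~\cite{Gu}.
Our aim is to obtain the answers by short arguments from first principles.

Algebras are associative, and an identity is not assumed.
The Lie algebra~$A^{(-)}$ is the space~$A$ with the product $[a,b]=ab-ba$.
If~$A$ is nil, it is a group under $a\circ b=a+b+ab$, called the adjoint
group~$A^\circ$. We write~$\mathbb Z_p$ for the field of prime order~$p$
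and~$J(A)$ for the Jacobson radical of~$A$.

\begin{question}[B.~Amberg, L.~Kazarin~\cite{AK}]\label{q:G}
Does finite generation of the adjoint group force a nil ring to be nilpotent?
\end{question}

\begin{question}[B.~Greenfeld, A.~Leroy, A.~Smoktunowicz,
M.~Ziembowski~\cite{GLSZ}]\label{q:L}
Does finite generation of~$A^{(-)}$ force a nil algebra~$A$ to be nilpotent?
\end{question}

In 2015, J.~P.~Bell and B.~W.~Madill~\cite{BM} answered the graded-nil
analogue of Question~\ref{q:L} in the negative.
They used an infinite word on twelve letters which never contains all
cyclic shifts of a word of length at least~2.
Such words were later found on six letters~\cite{GORS} and,
by G.~Badkobeh and P.~Ochem, on five~\cite{BO}.
In 2026, Gubarev used the latter word to answer both questions negatively.

\begin{theorem}[\cite{Gu}]\label{thm:nil}
Over any field~$\Bbbk$ there is a nil algebra~$A$ which is not nilpotent
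and for which~$A^{(-)}$ has ten generators.
For $\Bbbk=\mathbb Z_p$, one can require in addition that
the group~$A^\circ$ has ten generators.
\end{theorem}

The third question is attributed to S.~A.~Amitsur in the survey~\cite{Sm01}.

\begin{question}[S.~A.~Amitsur]\label{q:amitsur}
Must every finitely presented algebra over a field have
a nil Jacobson radical?
\end{question}

This is true for uncountable fields~\cite{Am56}, but false in general.

\begin{theorem}[\cite{Gu}]\label{thm:amitsur}
If~$\Bbbk$ is an algebraic extension of~$\mathbb Q$ or of~$\mathbb Z_p$,
then $J(B)$ fails to be nil for some finitely presented $\Bbbk$-algebra~$B$.
\end{theorem}

The proof of Theorem~\ref{thm:nil} in~\cite{Gu}, the only one known to us,
quotes three results. These are the theorem of~\cite{BO}, which rests on
computer checks and an analysis of four infinite families of words,
the linear bound for the factor complexity of primitive substitutions,
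and the Golod--Shafarevich inequality~\cite{GS}.
The proof below quotes nothing. It differs in two places.

First, we use the word $x_i=\lfloor i(5-\sqrt5)/2\rfloor \bmod 5$.
If it contained all cyclic shifts of a word of length at least~2,
an averaging argument would produce a Lucas number divisible by~5
(Lemma~\ref{lem:word}). This also gives a computer-free proof that five
letters suffice. The related fact that complete conjugacy classes in a
Sturmian word are governed by the continued fraction of its slope is known,
see~\cite{CFSZ,DF}.

Second, in~\cite{Gu} each relation is split into relations of a free algebra,
one for each factor of~$x$, and so the factors have to be counted.
We let our algebra act on the free algebra and impose the relations
on this module. Nothing is split, the number of factors plays no role,
and the necessary inequality of Golod--Shafarevich type is immediate
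(Lemma~\ref{lem:module}).
The induction which concludes that lemma is as in~\cite{Gu},
see also~\cite{RR}. For earlier uses of modules and of weighted shifts
in constructions of this kind, see~\cite[\S~4.3]{BOl} and~\cite{NR}.

The remaining ideas are not ours.
Combining a word with a free algebra of rank~2, and the resulting identity
for group commutators, come from~\cite{Gu}.
The argument for Lie generation comes from~\cite{BM},
approximation in the adjoint group from~\cite{Gr},
and powers of generic elements from~\cite{Go}.
For Theorem~\ref{thm:amitsur}, we use a variant of the algebra
from~\cite{Gu} and only simplify the verification.

\section{Preliminaries}\label{sec:prelim}

Let $F=\Bbbk\langle t_1,t_2\rangle=\bigoplus_{n\geq0}F_n$ be the free
unital algebra, graded by degree.
Linear operators on~$F$ are written on the right, as $g\mapsto g\cdot r$.
We call an operator~$r$ a \emph{weighted shift of degree} $j\geq1$ if on
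each~$F_i$ it is the right multiplication by an element of~$F_j$,
which may depend on~$i$.
A weighted shift preserves every homogeneous right ideal of~$F$.

\begin{lemma}\label{lem:module}
Let~$\Rel$ be a set of nonzero weighted shifts with
$\sum_{r\in\Rel}(2/3)^{\deg r}\leq1/3$.
Then~$F$ has a homogeneous right ideal $K=\bigoplus_{n\geq0}K_n$ such that
$F\cdot r\subseteq K$ for all $r\in\Rel$ and $K_n\neq F_n$ for all~$n$.
\end{lemma}

\begin{proof}
Put $K_0=0$ and $K_n=K_{n-1}F_1+\sum_r F_{n-\deg r}\cdot r$, where~$r$ runs
over the elements of~$\Rel$ of degree at most~$n$.
Then~$K$ is a right ideal containing every $F\cdot r$.
Let $c_n=\dim F_n/K_n$, so that $c_0=1$.
The subspace $K_{n-1}F_1$ has codimension $2c_{n-1}$ in~$F_n$.
A weighted shift of degree~$j$ maps $K_{n-j}$ into this subspace,
so its summand lowers the codimension by at most~$c_{n-j}$.
If $c_i\geq\frac32c_{i-1}$ for $1\leq i<n$, it follows that
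$$
c_n\geq2c_{n-1}-\sum_r c_{n-\deg r}
\geq\Bigl(2-\sum_r(2/3)^{\deg r-1}\Bigr)c_{n-1}\geq\tfrac32c_{n-1}.
$$
By induction, all~$c_n$ are positive.
\end{proof}

A \emph{factor} of an infinite word $x=x_0x_1\ldots$ is a finite block of
consecutive letters. A \emph{cyclic shift} of a finite word~$w$ is a word
$w''w'$, where $w=w'w''$.

\begin{lemma}\label{lem:word}
There is an infinite word~$x$ over the alphabet~$\mathbb Z_5$ such that

{\rm(a)} every word of length at least~$2$ has a cyclic shift
which is not a factor of~$x$;

{\rm(b)} no word~$ww$ with~$w$ nonempty is a factor of~$x$.
\end{lemma}

\begin{proof}
Consider the Lucas and Fibonacci numbers
$$
(\ell_k)_{k\geq0}=(2,1,3,4,7,11,\ldots),\qquad
(q_k)_{k\geq0}=(1,1,2,3,5,8,\ldots),
$$
where each term is the sum of the previous two.
Modulo~5, the first sequence repeats $2,1,3,4$, so $5\nmid\ell_k$.
The recurrence gives $\ell_kq_{k+1}-\ell_{k+1}q_k=\pm1$ and
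$q_{k+2}\leq3q_k$.
It also shows that the closed intervals~$\Delta_k$ with endpoints
$\ell_k/q_k$ and $\ell_{k+1}/q_{k+1}$ are nested.
Let $\beta\in\Delta_0=[1,2]$ be their common point
(it equals $(5-\sqrt5)/2$, but we do not need this). Put
$$
x_i=\lfloor i\beta\rfloor\bmod5,\qquad x=0124013412\ldots
$$
Each difference $\lfloor(i+1)\beta\rfloor-\lfloor i\beta\rfloor$ is
1 or~2, and hence is determined by $x_{i+1}-x_i$.

Suppose that all cyclic shifts of $w_0\ldots w_{n-1}$, $n\geq2$,
are factors of~$x$. Read the indices of this word modulo~$n$.
Then $w_{j+1}-w_j\equiv\delta_j\pmod5$ with $\delta_j\in\{1,2\}$,
and the integer $m=\delta_0+\ldots+\delta_{n-1}$ is divisible by~5.
For $1\leq q<n$, the word $w_j\ldots w_{j+q}$ occurs in~$x$ at some
position~$i$, whence
$$
\delta_j+\ldots+\delta_{j+q-1}
=\lfloor i\beta+q\beta\rfloor-\lfloor i\beta\rfloor.
$$
For an integer~$\ell$, this number is at least~$\ell$ if $q\beta\geq\ell$,
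and at most~$\ell$ if $q\beta\leq\ell$.
Its average over~$j$ is $qm/n$. Thus, for $1\leq q<n$,
$$
\beta\geq\ell/q\ \Longrightarrow\ m/n\geq\ell/q,\qquad
\beta\leq\ell/q\ \Longrightarrow\ m/n\leq\ell/q.
$$
Choose $k\geq0$ with $q_{k+1}<n\leq q_{k+2}$.
Since $\beta\in\Delta_k$, we get $m/n\in\Delta_k$, that is,
$$
(m,n)=a(\ell_k,q_k)+b(\ell_{k+1},q_{k+1}),\qquad a,b\geq0.
$$
Here $a,b$ are integers, because the two vectors have determinant~$\pm1$.
If both are positive, then $n\leq q_{k+2}$ forces $a=b=1$ and $m=\ell_{k+2}$.
Otherwise, one of them is zero and the other is 1, 2, or~3,
since $n\leq3q_k$.
In either case $5\nmid m$. This contradiction proves~(a).

Adjacent letters of~$x$ are distinct, which gives~(b) for $|w|=1$.
For $|w|\geq2$, use~(a) and the fact that every cyclic shift of~$w$
occurs in~$ww$.
\end{proof}

\section{Nil algebras and finite generation}\label{sec:nil}

Throughout this section, $x$ is the word from Lemma~\ref{lem:word}.

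\begin{definition}
For a word~$w$ over~$\mathbb Z_5$ of length $n\geq1$ and for $f\in F_n$,
let $\langle w,f\rangle$ be the weighted shift which acts on $g\in F_i$ by
$$
g\cdot\langle w,f\rangle=
\begin{cases}
gf, & \text{if } x_i\ldots x_{i+n-1}=w,\\
0 & \text{otherwise.}
\end{cases}
$$
These operators span a finite-dimensional space~$R_n$.
Put $R=\bigoplus_{n\geq1}R_n$, and let~$X$ consist of the ten operators
$\langle c,t_k\rangle$, $c\in\mathbb Z_5$, $k\in\{1,2\}$.
\end{definition}

Directly from the definition,
$$
\langle w,f\rangle\langle w',f'\rangle=\langle ww',ff'\rangle,
\qquad
\langle w,f\rangle=0\ \text{ if $w$ is not a factor of $x$}.
$$
Hence~$R$ is an algebra and $R^n=\bigoplus_{j\geq n}R_j$.
By Lemma~\ref{lem:word}(b), we have
$\langle w,f\rangle\langle w,f'\rangle=0$, so
\begin{equation}\label{eq:add}
(1+\langle w,f\rangle)(1+\langle w,f'\rangle)=1+\langle w,f+f'\rangle.
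\end{equation}
In particular, the operators $1+\lambda h$, where $\lambda\in\Bbbk$ and
$h\in X$, generate a group $H\subseteq1+R$.
For $\Bbbk=\mathbb Z_p$, the ten operators $1+h$ already generate~$H$.

The next lemma corresponds to~\cite[Lemma~3.2]{Gu}.

\begin{lemma}\label{lem:lie}
The set~$X$ generates~$R^{(-)}$.
Given $z\in R$ and $n\geq1$, one can find $u\in H$ with $u(1+z)\in1+R^n$.
\end{lemma}

\begin{proof}
We show by induction on~$|w|$ that $\langle w,f\rangle$ lies in the Lie
algebra generated by~$X$ and that $1+\langle w,f\rangle\in H$.
We may assume that~$w$ is a factor of~$x$ and, by~\eqref{eq:add},
that~$f$ is a scalar multiple of a monomial. The case $|w|=1$ is clear.
Otherwise, Lemma~\ref{lem:word}(a) gives $w=w'w''$ with $w',w''$ nonempty
and $w''w'$ not a factor of~$x$. Split $f=f'f''$ accordingly.
Then $a=\langle w',f'\rangle$ and $b=\langle w'',f''\rangle$ satisfy
$a^2=b^2=ba=0$, and the induction step follows from
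$$
\langle w,f\rangle=ab=[a,b],\qquad 1+ab=(1+a)(1+b)(1-a)(1-b).
$$

For the second claim, start from $u=1$ and $n=1$.
Suppose that $u(1+z)=1+y$ with $y\in R^n$.
Write $y=y_1+\ldots+y_s$, where each~$y_i$ has the form
$\langle w,f\rangle$ with $|w|\geq n$.
Then $v=(1-y_1)\ldots(1-y_s)$ lies in~$H$, and
$vu(1+z)\in1+R^{2n}\subseteq1+R^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
For each $d\geq1$, we define a finite set $Q_d\subseteq R$ of relations.
Take a basis $e_1,\ldots,e_s$ of $R_1\oplus\ldots\oplus R_d$
and an integer $N=N_d$ so large that
$$
\bigl((N+1)^s+1\bigr)(2/3)^N\leq10^{-d}.
$$
Let~$Q_d$ consist of the coefficients of the polynomial
$(\lambda_1e_1+\ldots+\lambda_se_s)^N$ in central variables~$\lambda_i$.
There are at most $(N+1)^s$ of them, and they lie in~$R^N$.
If $\Bbbk=\mathbb Z_p$, then~$R$ is countable, say $R=\{z_1,z_2,\ldots\}$.
In this case, add to~$Q_d$ one more element $u_d(1+z_d)-1\in R^N$,
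where $u_d\in H$ is given by Lemma~\ref{lem:lie}.

Let~$\Rel$ be the set of nonzero homogeneous components of the elements
of all~$Q_d$. Then
$$
\sum_{r\in\Rel}(2/3)^{\deg r}
\leq\sum_{d\geq1}|Q_d|\sum_{j\geq N_d}(2/3)^j
\leq3\sum_{d\geq1}10^{-d}=1/3.
$$
Take the right ideal~$K$ from Lemma~\ref{lem:module}.
The space $F/K$ is a right $R$-module, and its annihilator
$I\triangleleft R$ contains every~$Q_d$. Put $A=R/I$.

Every $z\in R$ lies in some $R_1\oplus\ldots\oplus R_d$, and then
$z^{N_d}$ is a linear combination of elements of~$Q_d$. So~$A$ is nil.
For $n\geq1$ and $f\in F_n\setminus K_n$, the operator
$\langle x_0\ldots x_{n-1},f\rangle\in R^n$ sends~1 to~$f$,
and hence is not in~$I$. So~$A$ is not nilpotent.
The image of~$X$ generates~$A^{(-)}$ by Lemma~\ref{lem:lie}.

Finally, let $\Bbbk=\mathbb Z_p$. The map $\pi(1+z)=z+I$ is a homomorphism
from the monoid $1+R$ onto the group~$A^\circ$.
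It sends $u_d(1+z_d)$ to the neutral element, so
$\pi(1+z_d)=\pi(u_d^{-1})$ for all~$d$.
Therefore $A^\circ=\pi(H)$, and this group has ten generators.
\end{proof}

\section{Finitely presented algebras}\label{sec:amitsur}

As in~\cite{Gu}, we place infinitely many polynomials on the diagonal of
one operator and invert this operator.
We make the variable central and work with a left ideal.
Then a one-sided inverse is enough, and there is no need to determine
a corner of the algebra up to isomorphism.

Let~$\Bbbk$ be as in Theorem~\ref{thm:amitsur}. Consider the maps
$$
\varphi_1(f)=tf+1,\quad \varphi_2(f)=f+t,\quad
\varphi_3(f)=f-t,\quad \varphi_4(f)=f+1.
$$
Put $\Sigma=\{1,2,3\}$ if $\charr\Bbbk>0$, and $\Sigma=\{1,2,3,4\}$
if $\charr\Bbbk=0$.
For words~$w$ over~$\Sigma$, define $f_w\in\Bbbk[t]$ by
$f_\varnothing=1$ and $f_{iw}=\varphi_i(f_w)$.
The constant term of~$f_w$ is~1 in positive characteristic
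and a positive integer in characteristic~0. Thus $f_w(0)\neq0$.

\begin{definition}
Let~$B$ be the unital $\Bbbk$-algebra with generators $t,D,G$ and
$S_i,T_i$, $i\in\Sigma$, subject to the following finite set of relations:
$t$ commutes with the other generators, and
$$
T_iS_j=\delta_{ij},\quad DE=E,\quad DS_i=S_i\varphi_i(D),\quad GD=1,
\qquad\text{where }E=1-\sum_{i\in\Sigma}S_iT_i.
$$
\end{definition}

Counting~1 as an extra generator makes~$B$ finitely presented
as a non-unital algebra too.

\begin{proposition}\label{p:divide}
Every $s\in\Bbbk[t]$ with $s(0)\neq0$ divides some~$f_w$.
\end{proposition}

\begin{proof}
Let~$Z$ be the image of~$\mathbb Z$ in~$\Bbbk$.
A nonconstant $g\in Z[t]$ with $g(0)=1$ can be written as
$\varphi_1(h)+ct$, where $c\in Z$, $h\in Z[t]$, $h(0)=1$, and
$\deg h<\deg g$.
By induction on the degree, every $g\in Z[t]$ with $g(0)=1$ is among
the~$f_w$. In characteristic~0, the map~$\varphi_4$ extends this to all
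$g\in Z[t]$ with $g(0)>0$.

The ring $\Bbbk[t]/(s)$ is algebraic over the prime field, so~$s$ divides
a nonzero $g\in Z[t]$. As~$s$ is coprime to~$t$, we may assume that
$g(0)\neq0$. After multiplication by a unit of~$Z$, the polynomial~$g$
is of the form just considered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amitsur}]
We show that~$tE$ lies in~$J(B)$ and is not nilpotent.
The first relation gives $ES_i=T_iE=0$ and $E^2=E$.
For $w=i_1\ldots i_n$, put $e_w=S_{i_1}\ldots S_{i_n}E$,
so that $e_\varnothing=E$. Induction on~$n$ gives $De_w=f_we_w$. Hence
\begin{equation}\label{eq:inverse}
e_w=f_wGe_w,\qquad E=T_{i_n}\ldots T_{i_1}e_w\in f_wBE.
\end{equation}
Let $s\in\Bbbk[t]$ and $s(0)\neq0$. By~\eqref{eq:inverse} and
Proposition~\ref{p:divide}, we have $E=sc$ for some $c\in BE$.
Since~$s$ is central, multiplication by~$s$ is a bijection of~$BE$,
with inverse $y\mapsto yc$.
Thus~$BE$ is a module over the local ring $L=\Bbbk[t]_{(t)}$,
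and multiplication $B\times BE\to BE$ is $L$-linear in the second argument.
Likewise, multiplication in~$BE$ is $L$-bilinear.

The submodule $\sum_wLe_w$ contains~$E$ and is stable under left
multiplication by every generator of~$B$; for~$G$, this follows
from~\eqref{eq:inverse}.
So it equals~$BE$, and therefore $EBE=LE$.
Now let $y=btE$ with $b\in B$, and write $EbE=aE$ with $a\in L$.
Then $y^2=tay$, so $1-y$ has the inverse $1+(1-ta)^{-1}y$.
This proves that $tE\in J(B)$.

On the vector space over~$\Bbbk(t)$ with a basis~$v_w$ indexed by the words
over~$\Sigma$, put
$$
S_iv_w=v_{iw},\quad T_iv_{jw}=\delta_{ij}v_w,\quad T_iv_\varnothing=0,\quad
Dv_w=f_wv_w,\quad Gv_w=f_w^{-1}v_w.
$$
Then~$E$ fixes~$v_\varnothing$ and kills the other basis vectors.
The relations of~$B$ hold, because $f_\varnothing=1$ and
$f_{iw}=\varphi_i(f_w)$.
Since $(tE)^nv_\varnothing=t^nv_\varnothing\neq0$ for all~$n$,
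the element~$tE$ is not nilpotent.
\end{proof}

\end{document}
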